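\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{algo}[thm]{Algorithm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\vv}{\mathbf v}
\newcommand{\cat}{\mathbin{+\!\!+}}

\title[Monotonicity Constraints, Rising Loops and Ranking Functions]
{Monotonicity Constraints, Rising Loops\\ and Ranking Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A monotonicity constraint system is an abstract program whose steps are
specified by order comparisons among the old and new values of its variables.
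Ben-Amram proved that if such a system terminates over all well-ordered
domains, then a piecewise lexicographic ranking function for it can be
constructed in singly-exponential time. We give a short, self-contained proof
of this theorem, with the same bounds. The program is run over the rational
numbers, where termination rules out a simple kind of finite loop. Each
variable of the ranking function is then found by asking how many values must
stay negative. Multipaths, threads and transfinite constructions are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Size-change termination (SCT~\cite{LJB01}) proves that a program halts from a
finite description of how its data shrink: each step is annotated with
inequalities $x>y'$ and $x\ge y'$ between old and new values. A
\emph{monotonicity constraint system} (MCS) allows any conjunction of order
comparisons among these values. A convenient certificate of termination for
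either kind of program is a \emph{global ranking function}, a map from states
to a well-founded set which goes down at every step.

Ben-Amram~\cite{BA10} showed that a terminating MCS always has such a
certificate, of a very plain form. One looks at the current location and at
the relative order of the variables, and selects accordingly a tuple of
constants and variables. These tuples descend lexicographically. For a system
$\cB$ with $n$ variables they can be computed in time $O(|\cB|\,n^{2n+1})$.

The contribution of this paper is a simpler proof of that result
(Theorem~\ref{thm:main}). Although the theorem is about well-ordered domains,
we work over $\Q$, where values can be moved freely as long as their order is
kept. The proof has three steps.
\begin{enumerate}[$\bullet$]
\item A terminating system has no \emph{rising loop}: no run over $\Q$ comes
back to the same location and order of the variables with every value at least
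as large as before (Lemma~\ref{lem:pump}).
\item In a strongly connected system, start with all values negative and try
to make them positive. Without rising loops this cannot succeed entirely. If
$i$ is the least number of negative values with which a location can be
reached, then the $i$th smallest value there is one that no step increases
(Lemma~\ref{lem:select}).
\item Keep the steps that leave this value unchanged, and delete it. No rising
loop is created, so the argument can be repeated (Lemma~\ref{lem:residual}).
\end{enumerate}

\subsubsection*{Prior Work}
Lee~\cite{Lee09} first constructed ranking functions for all terminating SCT
instances, by way of determinization of B\"uchi automata, with a
triply-exponential size bound. Ben-Amram and Lee~\cite{BL09} obtained
singly-exponential size for fan-in free and fan-out free graphs, and proved
lower bounds. Codish, Lagoon and Stuckey~\cite{CLS05} studied termination
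tests for general monotonicity constraints. A related problem, turning
size-change arguments into proofs by induction, is treated in~\cite{GO26}
with annotated cyclic proofs.

The closest work is~\cite{BA10}, which contains the only proof of
Theorem~\ref{thm:main} known to us; the method is carried over to the integers
in~\cite{BA11}. That proof first characterizes termination by descending walks
in infinite multipaths, using a transfinite construction of a well-order. It
then shows that, after \emph{full elaboration}, finite multipaths are
satisfiable and walks can be straightened into threads. Finally it finds
complete threads, extracts a singleton from a maximal thread
preserver~\cite{BL07}, and shows that frozen variables may be ignored.

We take two ideas from~\cite{BA10}. One is the case split on the order of the
variables. The other is the outline of the recursion: separate the strongly
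connected components, select a non-increasing variable, freeze it, and repeat.
The chain of results just listed, which justifies the recursion there, is
replaced by the three lemmas above. None of its links is used.

Two further ingredients have familiar antecedents. Realizing sequences of
order constraints in a dense order is standard for constraint temporal logic
and register automata~\cite{DD07,EFK}. Iterating a run that ends above its
starting point is the self-covering argument of Karp and Miller~\cite{KM69};
loop arguments of a similar flavour are used for constraint automata
in~\cite{KW15}. What we need of these ideas is proved below. The only outside
results used are Stirling's formula and the fact that the strongly connected
components (SCCs) of a digraph can be listed in reverse topological order in
linear time~\cite{Tar72}.

\section{Basic definitions and examples}

\subsection{Monotonicity constraint systems}
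We use the model of~\cite{BA10}. An \emph{order constraint} is a formula $u>v$
or $u\ge v$, where $u,v$ are variables; an equality abbreviates two of these.

\begin{defi}[MCS]
An MCS $\cB$ over the variables $x_1,\dots,x_n$ is a finite directed multigraph,
whose nodes are called \emph{flow-points}. Each flow-point $f$ carries a
conjunction $I_f$ of order constraints on $x_1,\dots,x_n$. Each arc $f\to g$
carries a conjunction $G$ of order constraints on
$x_1,\dots,x_n,x_1',\dots,x_n'$.
\end{defi}

We write $m$ for the number of flow-points and $|\cB|$ for the number of arcs.
Isolated flow-points play no role, so we assume $m=O(|\cB|)$.

\begin{defi}[runs and termination]
Let $D$ be a totally ordered set. A \emph{state} over $D$ is a pair
$(f,\sigma)$, where $\sigma$ assigns elements of $D$ to the variables. There is
a \emph{transition} $(f,\sigma)\mapsto(g,\sigma')$ if $\sigma$ satisfies $I_f$,
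$\sigma'$ satisfies $I_g$, and $(\sigma,\sigma')$ satisfies the label of some
arc $f\to g$. A \emph{run} is a sequence of states joined by transitions.
We call $\cB$ \emph{terminating} if it has no infinite run over any
well-ordered $D$.
\end{defi}

The \emph{ordering} of an assignment records which of $x_i<x_j$, $x_i=x_j$,
$x_i>x_j$ holds for each pair of variables. The number of orderings is the
ordered Bell number $B_n$. An ordering can be written as a list of the
variables with $<$ or $=$ in each gap, so
\begin{equation}\label{eq:bell}
B_n\le 2^{n-1}n!\,.
\end{equation}

\begin{exa}\label{ex:swap}
Take one flow-point, with trivial invariant, and one arc, labeled
$x_1>x_2'\wedge x_2\ge x_1'$. Either variable may grow in a transition. The
system is nevertheless terminating, and we shall compute a ranking function
for it.
\end{exa}

\subsection{Vectors and ranking functions}

\begin{defi}[vectors]\label{def:vec}
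$V^K$ is the set of tuples $\langle c_0,y_1,c_1,\dots,y_r,c_r\rangle$, where
$r\ge0$, the $y_i$ are distinct variables among $x_1,\dots,x_n$, and the $c_i$
are integers between $0$ and $K$. The value $\vv\sigma$ of a vector $\vv$
results from replacing its variables according to $\sigma$. For two such values
we write $\mathbf a\succ\mathbf b$ if they differ at a position present in
both, and $\mathbf a$ has the larger entry at the first such position.
\end{defi}

Vectors have length at most $2n+1$, so $\succ$ is well-founded whenever $D$ is
well-ordered. A \emph{ranking function} will be a map $\rho$ from states to
values of vectors such that $s\mapsto s'$ implies $\rho(s)\succ\rho(s')$.

\subsubsection*{Remark}
The definition of vectors in~\cite[\S6.2]{BA10} asks for even length, but the
algorithm given there may end a vector with a constant, as we do. This is
unavoidable. Take $n=1$ and arcs $f\to g$ and $g\to f$, labeled $x_1=x_1'$ and
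$x_1>x_1'$. The system terminates, and no choice of $\langle\,\rangle$ or
$\langle c,x_1\rangle$ for $f$ and $g$ ranks it. When $r<n$, an unused variable
can be appended to make the length even; descent is not affected.

\section{Order Systems, Rising Loops and Termination}

In this section we pass to the rationals, and derive the only consequence of
termination that will be needed. An \emph{automorphism} is an increasing
bijection $\Q\to\Q$.

\begin{obs}\label{obs:ext}
A strictly increasing map $\beta$ from a finite subset of $\Q$ into $\Q$
extends to an automorphism $\alpha$. If $\beta(x)\ge x$ on its domain, we can
have $\alpha(x)\ge x$ for all $x\in\Q$.
\end{obs}

\begin{proof}
Interpolate linearly between consecutive points of the domain, and use
translations on the two unbounded intervals. If the domain is empty, take the
identity.
\end{proof}

\subsection{Order systems}
For a finite $X\subset\Q$, let $X[i]$ denote its $i$th smallest element.

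\begin{defi}[order system]
An \emph{order system} has a finite set of \emph{places}, each with an
\emph{arity} $k_p\ge0$. Its states are the pairs $(p,X)$, where $p$ is a place
and $X$ is a set of $k_p$ rationals. It has a transition relation $\mapsto$ on
states such that, for every automorphism $\alpha$,
\[
(p,X)\mapsto(q,Y)\quad\Longrightarrow\quad(p,\alpha X)\mapsto(q,\alpha Y).
\]
Its \emph{place graph} has an arc $p\to q$ when some transition leads from a
state at $p$ to a state at $q$. Connectivity always refers to this graph.
\end{defi}

An MCS $\cB$, run over $\Q$, is an order system, which we call $\cT_\cB$. Its
places are the $mB_n$ pairs $p=(f,\pi)$ of a flow-point and an ordering, and
$k_p$ is the number of classes of equal variables in $\pi$. We identify
$(f,\sigma)$ with $((f,\pi),X)$, where $\pi$ is the ordering of $\sigma$ and
$X$ is its set of values. Nothing is lost, since $X[i]$ is the value of the
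variables in the $i$th lowest class. Automorphisms preserve order constraints,
and hence transitions.

\subsection{Rising loops}

\begin{defi}[rising loop]
A \emph{rising loop} is a finite run, with at least one transition, from a
state $(p,X)$ to a state $(p,Y)$ such that $X[i]\le Y[i]$ for all $i\le k_p$.
\end{defi}

\begin{lem}\label{lem:pump}
If $\cB$ is terminating, then $\cT_\cB$ has no rising loop.
\end{lem}

\begin{proof}
Let $R$ be a rising loop from $(p,X)$ to $(p,Y)$. By
Observation~\ref{obs:ext} there is an automorphism $\alpha$ with $\alpha X=Y$
and $\alpha(x)\ge x$ for all $x$. Each of $R,\alpha R,\alpha^2R,\dots$ is a run
that ends where the next one begins, so together they form an infinite run.
Its set $D$ of values is the union of the sequences
\[
v\le\alpha(v)\le\alpha^2(v)\le\cdots,
\]
where $v$ ranges over the finitely many values in $R$. Each of these sequences
is a well-ordered set, and a finite union of well-ordered subsets of $\Q$ is
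well-ordered. So $\cB$ has an infinite run over the well-ordered set $D$.
\end{proof}

\begin{exa}
The constraint $x_1<x_1'\wedge x_1'<x_2'\wedge x_2=x_2'$, on a self-loop, has
the rising loop $(0,2)\mapsto(1,2)$. The proof turns it into a run in which
$x_2=2$ and $x_1=0,1,\frac32,\frac74,\dots$. Here $D$ has order type
$\omega+1$.
\end{exa}

\section{Constructing a Global Ranking Function}

We first show how to select a value that does not increase, and then how to
delete it. Alternating the two operations yields the ranking function.

\subsection{The sign graph}

\begin{defi}[sign graph]
The \emph{sign graph} of an order system has the nodes $[p,i]$, where $p$ is a
place and $0\le i\le k_p$. A state $(p,X)$ \emph{lies over} $[p,i]$ if
$0\notin X$ and exactly $i$ elements of $X$ are negative. There is an arc
$[p,i]\to[q,j]$ if some transition leads from a state over $[p,i]$ to a state
over $[q,j]$.
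\end{defi}

\begin{obs}\label{obs:lift}
Every finite path in the sign graph has a run lying over it.
\end{obs}

\begin{proof}
Suppose that the run built so far ends in $s$, and that the next arc of the
path is witnessed by $t\mapsto t'$. As $s$ and $t$ lie over the same node,
Observation~\ref{obs:ext} gives an automorphism $\alpha$ with $\alpha t=s$ and
$\alpha(0)=0$. Then $s\mapsto\alpha t'$, and $\alpha t'$ lies over the same node
as $t'$.
\end{proof}

Let $\cC$ be a strongly connected order system with at least one transition.
Any transition from $p$ to $q$ can be translated so that all its values are
negative, or so that all are positive. Hence
\begin{equation}\label{eq:shift}
\text{an arc $p\to q$ gives arcs $[p,k_p]\to[q,k_q]$ and $[p,0]\to[q,0]$.}
\end{equation}
Fix any place $o$, and define for every place $p$
\begin{equation}\label{eq:index}
i_p=\min\{\,i : [p,i]\text{ is reachable from }[o,k_o]\text{ in the sign graph}\,\}.
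\end{equation}
By~\eqref{eq:shift} and strong connectivity, this set contains $k_p$, so $i_p$
is defined.

\begin{lem}\label{lem:select}
Let $\cC$ and the indices $i_p$ be as above.
\begin{enumerate}[\upshape(a)]
\item If $\cC$ has no rising loop, then $i_p\ge1$ for all $p$.
\item If $i_p\ge1$ for all $p$, then $X[i_p]\ge Y[i_q]$ for every transition
$(p,X)\mapsto(q,Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $[p,0]$ is reachable from $[o,k_o]$. The place graph has a
path of positive length from $p$ to $o$, so by~\eqref{eq:shift} the sign graph
has one from $[p,0]$ to $[o,0]$. A run over the combined path starts at $o$
with all values negative and returns to $o$ with all values positive. It is a
rising loop.

(b) Suppose that $X[i_p]<Y[i_q]$. Translate the transition so that $0$ falls
strictly between $X[i_p]$ and the next larger element of $X\cup Y$. Now the
source lies over $[p,i_p]$, and the target lies over $[q,j]$ for some $j<i_q$.
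So $[q,j]$ is reachable from $[o,k_o]$, contrary to the minimality of $i_q$.
\end{proof}

\subsection{The residual system}

\begin{defi}[residual]
Let $\cC$ be an order system with indices $1\le i_p\le k_p$. Its
\emph{residual} $\cC'$ has the same places, with arities $k_p-1$. Its
transitions are
\[
(p,X\setminus\{c\})\mapsto(q,Y\setminus\{c\}),
\]
for all transitions $(p,X)\mapsto(q,Y)$ of $\cC$ with $X[i_p]=Y[i_q]=c$.
\end{defi}

The condition $X[i_p]=Y[i_q]$ is preserved by automorphisms, so $\cC'$ is an
order system.

\begin{lem}\label{lem:residual}
If $\cC$ has no rising loop, neither has $\cC'$.
\end{lem}

\begin{proof}
Take a rising loop of $\cC'$, and a rational $M>0$ exceeding the absolute value
of every number in it. Change each of its states as follows: at place $p$,
subtract $M$ from the $i_p-1$ lowest values, add $M$ to the others, and insert
$0$ between the two groups.

We claim that the result is a run of $\cC$. A step of the loop comes from a
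transition $(p,X)\mapsto(q,Y)$ of $\cC$ with $X[i_p]=Y[i_q]=c$. On $X\cup Y$,
define
\[
\beta(x)=\begin{cases}x-M&\text{if }x<c,\\ 0&\text{if }x=c,\\
x+M&\text{if }x>c.\end{cases}
\]
By the choice of $M$ this map is strictly increasing, so it extends to an
automorphism. Thus $(p,\beta X)\mapsto(q,\beta Y)$ is a transition of $\cC$,
and it is exactly the changed step.

The first and last states of the loop have the same place, so their
corresponding values are shifted by the same amounts. The new run is therefore
a rising loop of $\cC$.
\end{proof}

\subsection{The construction}
The algorithm assigns to each place $p$ an expression
\begin{equation}\label{eq:form}
\vv_p(X)=\langle c_0,X[j_1],c_1,\dots,X[j_r],c_r\rangle ,
\end{equation}
with distinct indices $j_1,\dots,j_r$ and integer constants $c_0,\dots,c_r$.
We write $\cat$ for concatenation.

\begin{algo}[ranking an order system $\cT$]\label{alg}\leavevmode
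\begin{enumerate}[(1)]
\item Number the SCCs of the place graph $1,2,\dots$ in reverse topological
order, and let $\kappa_p$ be the number of the SCC of $p$.
\item If the SCC of $p$ has no internal transition, let
$\vv_p(X)=\langle\kappa_p\rangle$.
\item Regard every other SCC, with its internal transitions, as an order system
$\cC$. Compute its indices by~\eqref{eq:index}, and fail if one of them is $0$.
Otherwise apply the algorithm to $\cC'$, failing if that call fails. From the
expressions $\vv'_p$ that it returns, form
\[
\vv_p(X)=\langle\kappa_p,X[i_p]\rangle\cat\vv'_p\bigl(X\setminus\{X[i_p]\}\bigr).
\]
\end{enumerate}
\end{algo}

Every recursive call lowers the maximum arity, so the recursion is finite.
The indices in~\eqref{eq:form} are distinct because a selected value is
deleted, and the constants are at most the number of places.

\begin{lem}\label{lem:correct}
If $\cT$ has no rising loop, Algorithm~\ref{alg} does not fail. Whenever it
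does not fail, $\vv_p(X)\succ\vv_q(Y)$ for every transition
$(p,X)\mapsto(q,Y)$ of $\cT$.
\end{lem}

\begin{proof}
We use induction on the depth of the recursion. If $\cT$ has no rising loop,
then no component $\cC$ has one. Its indices are positive by
Lemma~\ref{lem:select}(a), and the call on $\cC'$ succeeds by
Lemma~\ref{lem:residual} and induction.

For the second claim, if $p$ and $q$ are in different SCCs, then
$\kappa_p>\kappa_q$. Otherwise $\kappa_p=\kappa_q$, and $X[i_p]\ge Y[i_q]$ by
Lemma~\ref{lem:select}(b). If this inequality is strict, we are done. If not,
deleting the common value gives a transition of $\cC'$, and the remaining
entries descend by induction.
\end{proof}

\subsubsection*{Example~\ref{ex:swap} (continued)}
There are three places, for $x_1>x_2$, $x_1=x_2$ and $x_1<x_2$, and they form
one SCC. If all values are negative they stay negative, so $i_p=k_p$ and the
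maximum is selected. The maximum is unchanged only when
$x_1'=x_2\ge x_1>x_2'$. Thus every residual transition leads from the second
or third place to the first, and we obtain
\[
\rho(x_1,x_2)=\begin{cases}
\langle1,x_1,1\rangle&\text{if }x_1>x_2,\\
\langle1,x_1,2\rangle&\text{if }x_1=x_2,\\
\langle1,x_2,3\rangle&\text{if }x_1<x_2.
\end{cases}
\]

\subsubsection*{Complexity}
To run the algorithm on $\cT_\cB$, represent the transitions by \emph{rules}.
There is one rule from $(f,\pi)$ to $(g,\varpi)$ for each arc $f\to g$ and each
pair of orderings $\pi,\varpi$, which makes $|\cB|B_n^2$ rules. The label of the
rule is the conjunction of the arc's label $G$, of $I_f$ and $\pi$ on the
unprimed variables, and of $I_g$ and $\varpi$ on the primed ones. Each place
keeps a sorted list of its classes that have not been deleted. A rule stands
for the transitions obtained from rational solutions of its label by reading
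off the values of these classes. Forming a residual then amounts to adding one
equality to each label and removing one class from each list.

A label can be tested for satisfiability in time $O(n^2)$. Draw an arc $u\to v$
for each constraint $u>v$ or $u\ge v$. A strict constraint inside an SCC of this
graph is contradictory. If there is none, numbering the SCCs in reverse
topological order gives a solution.

A rule from $p$ to $q$ contributes an arc to the place graph if its label is
satisfiable. It contributes the arc $[p,i]\to[q,j]$ to the sign graph if the
label remains satisfiable when we add, for a new variable $z$,
\begin{equation}\label{eq:z}
X[i]<z<X[i+1],\qquad Y[j]<z<Y[j+1].
\end{equation}
Here $X[\cdot]$ and $Y[\cdot]$ denote variables of the undeleted classes, and
bounds with an index out of range are omitted. The test is correct because a
solution can be translated to make $z=0$.

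Both graphs are thus built with $O(n^2)$ tests per rule, and searching them
takes linear time. The recursion has at most $n+1$ levels, and on each level a
place or rule takes part in at most one call. The total time is
$O(|\cB|\,B_n^2\,n^5)$. By~\eqref{eq:bell} and Stirling's formula,
\begin{equation}\label{eq:time}
B_n^2\,n^5=O\bigl(n^6\,(2/e)^{2n}\,n^{2n}\bigr)=O(n^{2n+1}).
\end{equation}

We can now state and prove the theorem of~\cite[\S6.3]{BA10}.

\begin{thm}\label{thm:main}
Let $\cB$ be a terminating MCS with $m$ flow-points and $n$ variables. One can
construct, in time $O(|\cB|\,n^{2n+1})$, a vector $\vv_{f,\pi}\in V^{mB_n}$ for
each flow-point $f$ and ordering $\pi$, such that
\[
\rho(f,\sigma)=\vv_{f,\pi}\,\sigma,\qquad\text{where $\pi$ is the ordering of $\sigma$,}
\]
is a ranking function for $\cB$ over every well-ordered domain. In particular,
each flow-point has at most $B_n$ vectors, and each of them applies in a region
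defined by order constraints on the variables.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:pump} and~\ref{lem:correct}, Algorithm~\ref{alg} succeeds on
$\cT_\cB$. In the expression for the place $(f,\pi)$, replace each $X[j]$ by a
variable from the $j$th lowest class of $\pi$. This gives
$\vv_{f,\pi}\in V^{mB_n}$, and by Lemma~\ref{lem:correct} the function $\rho$
descends on all transitions over $\Q$.

A transition over any other totally ordered set involves at most $2n$ values.
Map them into $\Q$ by a strictly increasing function. The image is a transition
with the same two orderings, and the comparison of the two vectors has the same
outcome. So $\rho$ descends on the given transition too. The time bound
is~\eqref{eq:time}.
\end{proof}

\subsubsection*{Remarks}
\begin{enumerate}[$\bullet$]
\item The algorithm also decides termination. We have shown that termination
implies the absence of rising loops, that this implies success of the
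algorithm, and that success yields a ranking function. A ranking function
implies termination, so all four conditions are equivalent.

\item Size-change graphs that satisfy the SCT condition of~\cite{LJB01} form a
terminating MCS, since an infinite run would contain an infinitely descending
sequence of values. The theorem therefore applies to them directly.

\item We used the most naive satisfiability tests, since they suffice for the
theorem. Keeping $B_n$ explicit, the analysis in~\cite{BA10} gives
$O(|\cB|\,B_n^2\,n^3)$, and this too can be matched. Store the reachability
relation of each label's graph, at a cost of $O(n^3)$ initially and $O(n^2)$ per
added equality. For a satisfiable label, a contradictory cycle created
by~\eqref{eq:z} must pass through $z$. It exists exactly when the label's graph
has a path from $X[i]$ to $Y[j+1]$ or from $Y[j]$ to $X[i+1]$, so each test for
the sign graph takes constant time.
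\end{enumerate}

\section{Conclusion and Research Questions}

The existence of lexicographic ranking functions for monotonicity constraint
systems follows from the symmetry of $\Q$ and one finite obstruction, the
rising loop. That the constraints are conjunctions mattered only for the
running time. For arbitrary Boolean combinations of order constraints, the
algorithm and its correctness proof are unchanged, and only the satisfiability
test has to be replaced.

We have not revisited the closure algorithm or the PSPACE-completeness theorem
of~\cite{BA10}. It would be interesting to know whether the construction for
the integer domain~\cite{BA11} can be shortened in a similar way. There
Lemma~\ref{lem:pump} fails as it stands, since a value cannot rise forever
below a fixed bound.

\end{document}
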